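\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Sing}{Sing}

\title[Separation of singularities in almost minimizing clusters]{Uniform separation of singularities of maximal density in almost minimizing clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the estimate of Colombo and Spolaor on the number of singular points of maximal density in an almost minimizing cluster. Under their hypotheses, we show that any two such points of a $(\Lambda,r_0)$-minimizing cluster in $\R^n$ are at distance at least $\eps(n)\min\{r_0,1/\Lambda\}$, whatever the number of chambers. Their exponential bound can therefore be replaced by $1$. The proof consists of one blow-up and one blow-down, with no covering argument and no counting of scales.

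A variant of the argument bounds the number of singular points of an area-minimizing boundary in $\R^8$.
\end{abstract}

\maketitle

\section{Introduction}

The boundary of an isoperimetric cluster in $\R^n$ is smooth outside a small closed set, by the work of Almgren \cite{Alm}. In $\R^3$, Taylor \cite{Tay} showed that this set consists of curves, along which three sheets meet, and of isolated tetrahedral points. In any dimension the singular points of an almost minimizing cluster $\E$ can be sorted by the symmetries of their tangent cones. The lowest stratum $\Sigma^0(\partial\E)$ consists of those at which no tangent cone has a symmetry (definitions are recalled in Section~\ref{sec:prelim}).

Let $\Theta_\E(x)$ be the density of the perimeter of $\E$ at $x$. Following Colombo and Spolaor \cite{CS}, we set
\begin{equation}\label{e:max}
\Theta_0=\max\big\{\Theta_\bC(0):\ \bC\text{ is a cone-like minimizing cluster in }\R^n\big\},
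\end{equation}
we assume that $\Theta_0\in(1,\infty)$ and that
\begin{equation}\label{e:gap}
\Theta_\bC(0)<\Theta_0\quad\text{for every cone-like minimizing cluster $\bC$ with a symmetry,}
\end{equation}
and we consider the set
\[
\Sigma^{0,\Theta_0}(\partial\E)=\big\{x\in\Sigma^0(\partial\E):\ \Theta_\E(x)=\Theta_0\big\}.
\]
The main result of their paper, \cite[Theorem 1.1]{CS}, states that every $(\Lambda,r_0)$-minimizing cluster satisfies
\begin{equation}\label{e:CS}
\cH^0\big(\Sigma^{0,\Theta_0}(\partial\E)\cap B_R(x_0)\big)\le C^{P(\E;B_{2R}(x_0))/R^{n-1}}
\qquad\text{for }x_0\in\R^n,\ 0<R<cr_0,
\end{equation}
where $C$ and $c$ depend only on $n$ and $\Lambda r_0$. Their proof has three steps. A compactness argument shows that the density ratio at a point of $\Sigma^{0,\Theta_0}(\partial\E)$ drops by a definite amount near each scale at which a second such point is found. Summing the drops bounds the number of these scales. An inductive covering lemma, taken from the theory of quantitative stratification, then bounds the number of points.

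We show that, below a fixed scale, there is no second point to count.

\begin{theorem}\label{thm:main}
Let $n\ge2$, and let $\Theta_0$ be given by \eqref{e:max} and satisfy \eqref{e:gap}. There is $\eps=\eps(n)>0$ such that, for all $N\in\N$, all $\Lambda,r_0\in(0,\infty)$ and every $(\Lambda,r_0)$-minimizing $N$-cluster $\E$ in $\R^n$,
\begin{equation}\label{e:sep}
|x-y|\ge\eps\min\{r_0,1/\Lambda\}\qquad\text{for all distinct }x,y\in\Sigma^{0,\Theta_0}(\partial\E).
\end{equation}
In particular, \eqref{e:CS} holds with $C=1$ and $c=\eps/(2\max\{1,\Lambda r_0\})$.
\end{theorem}

The reason is that \eqref{e:max} applies to tangent cones at infinity, and so bounds all the density ratios of a minimizer in the whole space. Such a minimizer is therefore a cone about each of its points of density $\Theta_0$, and by \eqref{e:gap} it cannot have two of them. Compactness gives \eqref{e:sep}. This argument takes the place of the first step of \cite{CS}, and the other two steps disappear. It does not use the regularity theory for clusters.

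The scheme is borrowed from harmonic maps. Almgren and Lieb \cite[Theorem 2.1]{AL} proved in this way that the singularities of a minimizing map from a domain of $\R^3$ to $\mathbb S^2$ stay uniformly apart. The comparison between the density at a point and the density at infinity is also familiar for minimal sets; see David \cite{Dav}. Rescaling by the distance between two singular points is classical, and is the starting point of \cite[Proposition 3.4]{CS}. Moreover, a passage commented out in the arXiv source of \cite{CS} uses a blow-down and the classification of cones for $n=2,3$ to treat one case of that proposition. What we add is the observation that the blow-down works under \eqref{e:max} and \eqref{e:gap} alone, and that it proves the whole theorem in the stronger form \eqref{e:sep}.

Separation also gives a global bound which is linear in the perimeter.

\begin{corollary}\label{cor:linear}
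Under the assumptions of Theorem~\ref{thm:main},
\[
\cH^0\big(\Sigma^{0,\Theta_0}(\partial\E)\big)\le C(n)\,\frac{P(\E;\R^n)}{\min\{r_0,1/\Lambda\}^{n-1}}.
\]
\end{corollary}

For $n=2$ and $n=3$ condition \eqref{e:gap} holds, and the points being counted are the triple junctions and the tetrahedral points, respectively. Isoperimetric $N$-clusters with volumes in a compact subset of $(0,\infty)^N$ have bounded perimeter and are $(\Lambda,r_0)$-minimizing with uniform constants (see \cite[Proof of Theorem 1.10]{CLM}). Thus Corollary~\ref{cor:linear} recovers the bound on the number of these points in \cite[Corollary 1.2]{CS}. In these two dimensions, much finer information is given by the improved convergence theorems of \cite{CLM,LM}, which rest on the local description of the singularities.

\medskip

For area-minimizing boundaries in $\R^8$, \cite[Theorem 1.3]{CS} counts all singular points, whatever their density. This result, for which see also Naber and Valtorta \cite{NV}, follows from the same comparison of densities once $\Theta_0$ is replaced by a suitable critical value. The argument is a version of the induction on density used by Edelen \cite{Ede} and by Li and Wang \cite{LW}.

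\begin{theorem}\label{thm:8}
There is a universal constant $K$ such that every set $E$ which locally minimizes perimeter in $\R^8$ satisfies $\cH^0(\Sing(\partial E))\le K$.
\end{theorem}

\section{Notation and preliminaries}\label{sec:prelim}

The material in this section is standard. A \emph{partition} is a sequence $\E=\{\E(h)\}_{h\ge0}$ of possibly empty Borel sets, its \emph{chambers}, which are disjoint and cover $\R^n$ up to null sets, and for which the measure
\[
P(\E;\cdot)=\frac12\sum_{h\ge0}P(\E(h);\cdot)
\]
is locally finite. It is an \emph{$N$-cluster}, or a \emph{cluster}, if at most $N+1$ chambers, the exterior one included, have positive measure. We allow infinitely many chambers only to make $\eps$ independent of $N$. A reader content with $\eps=\eps(n,N)$, as for the constants in \cite[Proposition 3.4]{CS}, may work with $N$-clusters throughout and ignore Theorem~\ref{thm:finite}.

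A partition $\E$ is \emph{$(\Lambda,r_0)$-minimizing} if
\[
P(\E;B_r(x))\le P(\G;B_r(x))+\Lambda r^n
\]
whenever $r<r_0$ and the partition $\G$ agrees with $\E$ outside a compact subset of $B_r(x)$. It is \emph{minimizing} if it is $(0,\infty)$-minimizing. When $\E$ is an $N$-cluster it is enough to test with $N$-clusters, because merging the additional chambers of $\G$ into the exterior one does not increase perimeter. If $\E$ is $(\Lambda,r_0)$-minimizing, then $(\E-x)/d$ is $(\Lambda d,r_0/d)$-minimizing. Assigning a whole ball to one chamber shows that
\begin{equation}\label{e:bound}
P(\E;B_r(x))\le n\omega_nr^{n-1}+\Lambda r^n\qquad\text{for }r<r_0,
\end{equation}
where $\omega_k$ is the volume of the unit ball of $\R^k$. The density ratio and the density are
\[
M(\E,x,r)=\frac{P(\E;B_r(x))}{\omega_{n-1}r^{n-1}},\qquad \Theta_\E(x)=\lim_{r\to0^+}M(\E,x,r).
\]
A partition is a \emph{cone with vertex $x$} if its chambers are invariant under the dilations centered at $x$, and it is \emph{cone-like} if it is a cone with vertex $0$. As in \cite{CS}, a cone-like minimizing cluster $\bC$ \emph{has a symmetry} if $\Theta_\bC(e)=\Theta_\bC(0)$ for some $e\ne0$. This is equivalent to invariance under the translations along $\R e$.

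We need three facts. For the first two we recall the usual arguments, because the definition of almost minimality varies in the literature; see \cite[Chapters 21 and 28]{Mag} for sets, and \cite{MT} and \cite[Theorem 4.19]{AFP} for partitions.

\begin{theorem}[Monotonicity]\label{thm:mon}
Let $\E$ be a $(\Lambda,r_0)$-minimizing partition, let $x\in\R^n$, and put $a_n=(n-1)/\omega_{n-1}$. Then $r\mapsto M(\E,x,r)+a_n\Lambda r$ is nondecreasing on $(0,r_0)$. If $\E$ is minimizing and $M(\E,x,\cdot)$ is constant on $(0,\infty)$, then $\E$ is a cone with vertex $x$.
\end{theorem}

\begin{proof}
Let $x=0$ and $p(r)=P(\E;B_r)$. For a.e.\ $r<r_0$, comparison with the cone over the trace of $\E$ on $\partial B_r$ gives $p(r)\le\frac{r}{n-1}p'(r)+\Lambda r^n$, that is, $(r^{1-n}p)'\ge-(n-1)\Lambda$. Since $p$ is nondecreasing, the first assertion follows by integration. If $\E$ is minimizing, the union $S$ of the reduced boundaries of its chambers is stationary. Hence, with $\nu$ a unit normal to $S$,
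\[
r^{1-n}p(r)-s^{1-n}p(s)=\int_{S\cap(B_r\setminus B_s)}\frac{(y\cdot\nu)^2}{|y|^{n+1}}\,d\cH^{n-1}(y)\qquad\text{for }0<s<r
\]
by \cite[\S17]{Sim}. If the left side always vanishes, then $y\cdot D1_{\E(h)}=0$ for each $h$, so each chamber is a cone.
\end{proof}

If $\F$ is minimizing, the limit $M(\F,\infty)=\lim_{r\to\infty}M(\F,x,r)$ exists, and it is finite by \eqref{e:bound}. It does not depend on $x$, because $B_r(x)\subset B_{r+|x-y|}(y)$. Thus
\begin{equation}\label{e:infty}
M(\F,x,r)\le M(\F,\infty)\qquad\text{for all }x\in\R^n,\ r>0.
\end{equation}

\begin{theorem}[Compactness]\label{thm:comp}
Let $\E_k$ be a $(1/k,k)$-minimizing partition for each $k\in\N$. After relabelling the chambers and passing to a subsequence, there is a minimizing partition $\F$ such that $\E_k(h)\to\F(h)$ in $L^1_{\rm loc}$ for each $h$, and $P(\E_k;\cdot)\to P(\F;\cdot)$ weakly as Radon measures. In particular, if $x_k\to x$, then
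\[
M(\E_k,x_k,r)\to M(\F,x,r)\qquad\text{for a.e.\ }r>0.
\]
If all the $\E_k$ are $N$-clusters, so is $\F$.
\end{theorem}

\begin{proof}
List the chambers of positive measure in order of decreasing Gaussian measure, so that $|\E_k(h)\cap B_R|\le C_R/(h+1)$. By \eqref{e:bound} we may assume that $\E_k(h)\to\F(h)$ in $L^1_{\rm loc}$ for each $h$, and that $P(\E_k;\cdot)$ converges weakly to a measure $\mu$. For $H$ and $k$ large in terms of $R$, the relative isoperimetric inequality and \eqref{e:bound} give
\[
\sum_{h\ge H}|\E_k(h)\cap B_R|\le\Big(\frac{C_R}{H}\Big)^{1/n}\sum_{h\ge H}|\E_k(h)\cap B_R|^{\frac{n-1}{n}}\le C_R'H^{-1/n}.
\]
So the sets $\F(h)$ cover almost all of $\R^n$, and $D_k=\bigcup_h\E_k(h)\triangle\F(h)$ tends to $\emptyset$ in $L^1_{\rm loc}$. By lower semicontinuity $P(\F;\cdot)\le\mu$. Along a further subsequence, $\cH^{n-1}(D_k\cap\partial B_s)\to0$ for a.e.\ $s$.

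Let $\G$ agree with $\F$ outside $B_R$. Compare $\E_k$ with the partition equal to $\G$ in $B_s$ and to $\E_k$ elsewhere. For a.e.\ $s>R$ and all $k>2s$ we get
\[
P(\E_k;B_s)\le P(\G;B_s)+\cH^{n-1}(D_k\cap\partial B_s)+(2s)^n/k.
\]
Hence $P(\F;B_s)\le\mu(B_s)\le P(\G;B_s)$. This shows that $\F$ is minimizing, and the choice $\G=\F$ shows that $\mu=P(\F;\cdot)$.
\end{proof}

The third fact is due to Massari and Tamanini \cite{MT}; see also \cite[Section 4.1]{CN}.

\begin{theorem}[Minimizing cones are clusters]\label{thm:finite}
A cone-like minimizing partition of $\R^n$ has only finitely many chambers of positive measure.
\end{theorem}

\section{Proofs}

We first extend the bound \eqref{e:max} from cones to all minimizers.

\begin{lemma}\label{lem:down}
If $\F$ is a minimizing partition, then $M(\F,x,r)\le\Theta_0$ for all $x\in\R^n$ and $r>0$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:comp}, a subsequence of $\F/k$ converges to a minimizing partition $\bC$ with
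\[
M(\bC,0,r)=\lim_{k\to\infty}M(\F,0,kr)=M(\F,\infty)
\]
for a.e.\ $r$, and so for every $r$ by monotonicity. By Theorems~\ref{thm:mon} and~\ref{thm:finite}, $\bC$ is a cone-like minimizing cluster. Hence $M(\F,\infty)=\Theta_\bC(0)\le\Theta_0$, and we conclude by \eqref{e:infty}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that for every $k\in\N$ some cluster violates \eqref{e:sep} with $\eps=1/k$. Apply a rigid motion and a dilation that send the two offending points to $0$ and to a fixed unit vector $e$. We obtain $(1/k,k)$-minimizing clusters $\E_k$ with density $\Theta_0$ at $0$ and at $e$. By Theorem~\ref{thm:mon},
\[
M(\E_k,z,r)\ge\Theta_0-a_nr/k\qquad\text{for }z\in\{0,e\},\ 0<r<k.
\]
Let $\F$ be a minimizing limit of the $\E_k$, given by Theorem~\ref{thm:comp}. For $z\in\{0,e\}$ we have $M(\F,z,r)\ge\Theta_0$ for a.e.\ $r$, and so for every $r$ by monotonicity. Lemma~\ref{lem:down} gives the opposite inequality. Therefore
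\begin{equation}\label{e:equal}
M(\F,0,r)=M(\F,e,r)=\Theta_0\qquad\text{for all }r>0.
\end{equation}
By Theorems~\ref{thm:mon} and~\ref{thm:finite}, $\F$ is a cone-like minimizing cluster. Since $\Theta_\F(e)=\Theta_\F(0)=\Theta_0$, it has a symmetry and density $\Theta_0$. This contradicts \eqref{e:gap} and proves \eqref{e:sep}.

Finally, if $R<cr_0$ then $2R<\eps\min\{r_0,1/\Lambda\}$, so $B_R(x_0)$ contains at most one point of $\Sigma^{0,\Theta_0}(\partial\E)$.
\end{proof}

\begin{remark}
In \eqref{e:max} and \eqref{e:gap} the cones may have any finite number of chambers. One could instead restrict both conditions to $N$-clusters, which gives a value $\Theta_0(N)$ nondecreasing in $N$. The theorem holds in this reading too, with $\eps$ still independent of $N$. Indeed, $\E_k$ is then an $N_k$-cluster, and we may assume that $N_k$ is nondecreasing. The lower bound becomes $M(\F,z,r)\ge\Theta_0(N_k)$ for every $k$. Each of the two cones in the proof is an $N_k$-cluster for all large $k$: by Theorem~\ref{thm:comp} if $N_k$ is bounded, and by Theorem~\ref{thm:finite} otherwise. So \eqref{e:equal} holds with $\Theta_0(N_k)$ for all large $k$, and the contradiction is the same.
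\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:linear}]
We may assume that $\eps\le\min\{1,1/a_n\}$. Put $r=\frac\eps2\min\{r_0,1/\Lambda\}$. The balls $B_r(x)$ with $x\in\Sigma^{0,\Theta_0}(\partial\E)$ are disjoint by \eqref{e:sep}. By Theorem~\ref{thm:mon} we have $M(\E,x,r)\ge\Theta_0-a_n\Lambda r\ge1/2$, so each of them carries perimeter at least $\omega_{n-1}r^{n-1}/2$.
\end{proof}

For Theorem~\ref{thm:8} we identify a set $E$ with the partition $\{E,\R^8\setminus E\}$. We use two classical properties of perimeter minimizers in $\R^8$ \cite[Chapters 26 and 28]{Mag}. Their singular sets are discrete. Moreover, if minimizers $E_k$ converge to $E$ in $L^1_{\rm loc}$, then every limit of points $x_k\in\Sing(\partial E_k)$ belongs to $\Sing(\partial E)$.

\begin{proof}[Proof of Theorem~\ref{thm:8}]
Suppose that there is no such $K$. For $m\ge2$ let $\theta_m$ be the infimum of $M(E,x,m\diam X)$ over all minimizers $E$, all sets $X\subset\Sing(\partial E)$ with $m$ elements, and all $x\in X$. By \eqref{e:bound}, $\theta=\sup_m\theta_m$ is finite. After translating and rescaling, we find minimizers $E_k$ and sets $X_k\subset\Sing(\partial E_k)$ with $k$ elements such that
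\[
0\in X_k,\qquad\diam X_k=1,\qquad M(E_k,0,k)\le\theta+1/k.
\]
A subsequence converges to a minimizer $E$ which satisfies $M(E,\infty)\le\theta$ and has two singular points at distance $1$. We may also assume that the uniform probability measures on $X_k\subset\overline{B_1}$ converge weakly. Let $z$ be a point in the support of their limit.

Fix $m$, let $Y_k$ consist of $m$ points of $X_k$ nearest to $z$, and pick $y_k\in Y_k$. By the choice of $z$, we have $y_k\to z$ and $\diam Y_k\to0$. Hence, for each $r>0$ and all large $k$,
\[
\theta_m\le M(E_k,y_k,m\diam Y_k)\le M(E_k,y_k,r).
\]
Letting $k\to\infty$ and taking the supremum over $m$, we get $\theta\le M(E,z,r)\le M(E,\infty)\le\theta$ for a.e.\ $r$, and so for every $r$. Thus $E$ is a cone with vertex $z$. It has a singular point other than $z$, hence a ray of singular points, which is impossible.
\end{proof}

The form stated in \cite[Theorem 1.3]{CS} follows with $C=K$. Indeed, if $B_R(x_0)$ meets $\partial E$, then $P(E;B_{2R}(x_0))/R^7\ge\omega_7>1$ by monotonicity.

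\end{document}
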